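\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title[Iterated partial transposes]{Iterated Partial Transposes and\\ the Entanglement of a Wishart Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

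\begin{document}

\begin{abstract}
We show that by alternately taking Wick products and partial transposes of one Wishart matrix we obtain infinite free semicircular systems, with convergence of operator norms. From this we find the distillable entanglement and the entanglement cost, under PPT operations, of a random state of rank $d^\alpha$ on $\bC^d\otimes\bC^d$, for $2/3<\alpha<2$, up to an additive error which tends to $0$. The two differ by a universal positive constant. Moreover, for every $0<\alpha<2$ the entanglement of a typical state is irreversible, under PPT operations and hence under local operations with classical communication.
\end{abstract}

\maketitle

\section{Introduction}

The partial transpose entered free probability as a test for entanglement. Aubrun \cite{a} showed that the partial transpose of a Wishart matrix is asymptotically semicircular, and so found out when a random state passes the test. Banica and Nechita \cite{bn} treated a fixed number of blocks, and Arizmendi and Mingo \cite{am} explained their law by splitting the transpose of an $R$-cyclic matrix into free parts. See \cite{fs,mp,az} for other regimes and ensembles. These results describe one application of the partial transpose, and they tell us whether entanglement is detected. We shall ask how much entanglement there is. Let us recall the two standard ways to measure it.

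On $M_{d_1}(\bC)\otimes M_{d_2}(\bC)$ we write $A^\Gamma$ for the transpose in the second factor. A state is a positive matrix of trace $1$. A tensor power of a bipartite system is made bipartite by grouping the first factors together. We write $\Phi_M$ for the projection onto $M^{-1/2}\sum_i e_i\otimes e_i\in\bC^M\otimes\bC^M$. Logarithms are to the base $2$.

\begin{definition}
A \textit{PPT operation} is a completely positive trace preserving map $\Lambda$ between bipartite systems such that $\Gamma\circ\Lambda\circ\Gamma$ is also completely positive.
\end{definition}

\begin{definition}
Let $\rho$ be a bipartite state and, for a rate $t\geq 0$, let $M_n=\lfloor 2^{nt}\rfloor$. The \textit{distillable entanglement} $E_D(\rho)$ is the supremum of the $t$ for which there are PPT operations with $\|\Lambda_n(\rho^{\otimes n})-\Phi_{M_n}\|_1\to0$. The \textit{entanglement cost} $E_C(\rho)$ is the infimum of the $t$ for which there are PPT operations with $\|\Lambda_n(\Phi_{M_n})-\rho^{\otimes n}\|_1\to0$. If we require the error to vanish for large $n$ we get the exact rates $E_D^0\leq E_D$ and $E_C^0\geq E_C$. We say that $\rho$ is \textit{irreversible} if $E_D(\rho)<E_C(\rho)$.
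\end{definition}

Local operations with classical communication (LOCC) are PPT operations. Thus the gap between the two LOCC rates is at least $E_C-E_D$.

\begin{example}
Pure states are reversible. Audenaert, Plenio, and Eisert \cite{ape} showed that the antisymmetric Werner state is also reversible, which raised the question of whether all states are. Wang and Duan \cite{wd17} found a counterexample of rank $2$. Because the definitions involve all tensor powers of $\rho$, the values of $E_D$ and $E_C$ are known for few mixed states.
\end{example}

\begin{remark}\label{rem:setting}
Here is the setting of this paper. Let $N=d_1d_2$ and let $G=(g_{abi})$ be an $N\times s$ matrix of independent standard complex Gaussian random variables, with rows $(a,b)\in[d_1]\times[d_2]$ and columns $i\in[s]$. We put
\[
\rho=\frac{GG^*}{\Tr GG^*},\qquad X=\frac{GG^*-s}{\sqrt{Ns}},\qquad \lambda=\sqrt{N/s}.
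\]
Thus $\rho$ is the marginal of a uniformly distributed unit vector in $\bC^{d_1}\otimes\bC^{d_2}\otimes\bC^s$. Throughout, $\epsilon>0$ is fixed, $N\to\infty$, and
\begin{equation}\label{eq:h1}
N^\epsilon\max(d_1/d_2,\,d_2/d_1)\leq s\leq N^{1-\epsilon}.
\end{equation}
This says that each of the three dimensions is polynomially smaller than the product of the other two. For some statements we also assume
\begin{equation}\label{eq:h2}
s^3\geq N^{1+\epsilon}.
\end{equation}
Both conditions hold when $d_1=d_2=s$.

We shall show that under (\ref{eq:h1}) the difference $E_C(\rho)-E_D(\rho)$ is bounded away from $0$ with probability tending to $1$. If (\ref{eq:h2}) holds as well then, in probability,
\[
E_D(\rho)=\log(\gamma_D\lambda)+o(1)\quad\text{and}\quad E_C(\rho)=\log(\gamma_C\lambda)+o(1),
\]
where $\gamma_D<\frac{8}{3\pi}<\gamma_C$ are universal constants. The exact rates have the same asymptotics. These are Theorems \ref{thm:rates} and \ref{thm:irreversible} in Section \ref{sec:return}.
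\end{remark}

\begin{remark}
Let us compare this with earlier work. Hayden, Leung, and Winter \cite{hlw} showed that a random state can have entanglement of formation far above its LOCC distillable entanglement. To deduce irreversibility from this one needs an additivity statement for the entanglement of formation. Norm estimates such as Montanaro's \cite{mon}, together with the bounds in Lemma \ref{lemma:bounds} below, place $E_D$ and $E_C$ within $O(1)$ of $\log\lambda$. So for PPT operations irreversibility is decided by the constant term.

One application of $\Gamma$ gives the logarithmic negativity,
\[
\log\|\rho^\Gamma\|_1=\log\big(\tfrac{8}{3\pi}\lambda\big)+o(1),
\]
see \cite{slkv}. The closest work to ours is that of Ouyang and Kudler-Flam \cite{ok}. They find a shifted semicircle for $|\rho^\Gamma|^\Gamma$, with a negative left edge. Under hypotheses which include convergence of the smallest eigenvalue, they conclude that the ratio of $E_C^0$ to the logarithmic negativity tends to $1$. Our result needs no such hypothesis, and shows that the difference tends to a positive constant. To our knowledge, neither the constant terms nor the irreversibility of these states were known.
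\end{remark}

\begin{remark}
Let us illustrate the mechanism with the first step. The matrix $X^\Gamma$ is asymptotically a standard semicircular $t$. Let $U_n$ be the orthonormal polynomials of the semicircle law. We shall construct matrices which are close in norm to $U_2(X^\Gamma),U_3(X^\Gamma),\dots$ and whose partial transposes are, under (\ref{eq:h2}), asymptotically \textit{free} semicirculars. Nonlinear functions of these can be transposed again, which gives new semicirculars free from $t$, and so on. The limit is one Hilbert space which is a full Fock space in two ways (Theorem \ref{thm:free}). The semidefinite programs which bound $E_D$ and $E_C$ make sense in this space, and there the upper and lower bounds meet.

Several of our tools are borrowed. The semidefinite bounds come from \cite{rains,ape,wd16,lr,lmr}. The representation of Gaussian variables by creation operators is classical. Estimating a matrix valued Gaussian polynomial by the flattenings of its coefficients goes back to Haagerup and Pisier \cite{hp}, see also \cite{blnv}. For the role of cuts in random tensor networks see \cite{has}. The recursion in Proposition \ref{prop:scalar} is analogous to Bolthausen's iteration \cite{bol}.
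\end{remark}

\section{Preliminaries and Notations}

We write $\Tr$ for the trace, $\tr=N^{-1}\Tr$ on $M_N(\bC)$, and $\|\cdot\|$ for the operator norm. Limits of random variables are in probability. The letter $C$ denotes constants which do not depend on $N$. Note that (\ref{eq:h1}) implies
\begin{equation}\label{eq:sizes}
sd_1^2,\ sd_2^2\geq N^{1+\epsilon}\qquad\text{and}\qquad s,\ d_1,\ d_2,\ \lambda^2\geq N^\epsilon .
\end{equation}

\subsection{Four bounds on the rates}
For self-adjoint bipartite matrices we write $A\leq_0B$ if $A\leq B$, and $A\leq_1B$ if $A^\Gamma\leq B^\Gamma$. The subscript of $\leq_j$ is read modulo $2$. If $\pm A\leq_jB$ and $\pm A'\leq_jB'$ then
\begin{equation}\label{eq:tensor}
\pm A\otimes A'\leq_jB\otimes B',
\end{equation}
and, when the sizes agree, $\Tr AA'\leq\Tr BB'$. Both facts follow by expanding products of $B\pm A$ with $B'\pm A'$.

The next lemma is known, and we include the short proof. Parts $(i)$ and $(ii)$ come from Rains \cite{rains}, see also \cite{wd16}. Part $(iii)$ is from \cite{ape,lmr}. Part $(iv)$ combines the dual program of Lami, Mele, and Regula \cite{lmr} with the tempering argument of Lami and Regula \cite{lr}.

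\begin{lemma}\label{lemma:bounds}
Let $\rho$ be any bipartite state and $P$ its support projection.
\begin{itemize}
\item[$(i)$] If $P\leq R\leq1$ then $E^0_D(\rho)\geq-\log\|R^\Gamma\|$.
\item[$(ii)$] If $\rho\leq Y$ and $\pm Y\leq_1V$ then $E_D(\rho)\leq\log\Tr V$.
\item[$(iii)$] If $Y_0=\rho$, $\pm Y_{j-1}\leq_jY_j$ for $1\leq j\leq p$, and $Y_p$ is positive in both orders, then $E_C^0(\rho)\leq\log\Tr Y_p$.
\item[$(iv)$] If $\pm X_j\leq_jX_{j+1}$ for $1\leq j\leq p$, $\|X_{p+1}\|\leq1$, and $X_1P=\|X_1\|P$, then $E_C(\rho)\geq\log\|X_1\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Phi_M^\Gamma=(F_+-F_-)/M$, where $F_\pm$ are the projections onto the symmetric and antisymmetric tensors.

$(i)$ Let $R_n=R^{\otimes n}$ and $2\leq M\leq\|R^\Gamma\|^{-n}$. The channel
\[
\Lambda(\omega)=\Tr(R_n\omega)\Phi_M+\Tr((1-R_n)\omega)\frac{1-\Phi_M}{M^2-1}
\]
sends $\rho^{\otimes n}$ to $\Phi_M$. It is a PPT operation because
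\[
\Gamma\Lambda\Gamma(\omega)=\sum_\pm\frac{\Tr((1\pm MR_n^\Gamma)\omega)}{M(M\pm1)}F_\pm .
\]

$(ii)$ A PPT operation preserves both orders, and $\pm\Phi_M\leq_1 1/M$. So by (\ref{eq:tensor}),
$\Tr\Phi_M\Lambda(\rho^{\otimes n})\leq\Tr\Phi_M\Lambda(Y^{\otimes n})\leq(\Tr V)^n/M$.

$(iii)$ By (\ref{eq:tensor}) the $n^{th}$ tensor powers form a sequence of the same kind for $\rho^{\otimes n}$. If $p\geq2$, replace its last two terms by their sum. This gives a shorter sequence of the same kind and at most doubles the last trace. We end with $S\geq0$ such that $\pm\rho^{\otimes n}\leq_1S$ and $\Tr S\leq2^p(\Tr Y_p)^n$. Let $S'=S/\Tr S$ and $M\geq1+\Tr S$. The channel $\Lambda(\omega)=\Tr(\Phi_M\omega)\rho^{\otimes n}+\Tr((1-\Phi_M)\omega)S'$ sends $\Phi_M$ to $\rho^{\otimes n}$, and
\[
\Gamma\Lambda\Gamma(\omega)=\frac1M\sum_\pm\Tr(F_\pm\omega)\big((M\mp1)S'\pm\rho^{\otimes n}\big)^\Gamma
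\]
is completely positive.

$(iv)$ Let $\Lambda$ be a PPT operation, $\omega=\Lambda(\Phi_M)$, and $S=\Lambda(1/M)$. Then $\pm\omega\leq_1S$, the matrix $S$ is positive in both orders, and $\Tr S=M$. Hence
\[
\Tr X_1^{\otimes n}\omega\leq\Tr X_2^{\otimes n}S\leq\dots\leq\Tr X_{p+1}^{\otimes n}S\leq M.
\]
The left side is at least $\|X_1\|^n(1-\|\omega-\rho^{\otimes n}\|_1)$.
\end{proof}

\subsection{Semicircular systems}\label{sec:semi}
Let $I$ be a countably infinite set with an involution $*$, which we extend conjugate linearly to $\ell^2(I)$. The full Fock space has the words in $I$ as an orthonormal basis. Let $\ell_i$ be the left creation operators and $\cM$ the von Neumann algebra generated by the $\ell_i+\ell_{i^*}^*$. The vacuum state $\tau$ is a faithful trace on $\cM$. We identify $L^2(\cM,\tau)$ with the Fock space; the word $i_1\cdots i_m$ corresponds to the operator
\begin{equation}\label{eq:wick}
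\sum_{k=0}^m\ell_{i_1}\cdots\ell_{i_k}\,\ell^*_{i_{k+1}^*}\cdots\ell^*_{i_m^*},
\end{equation}
and its adjoint is the word $i_m^*\cdots i_1^*$. We shall use four standard facts.
\begin{itemize}
\item[(F1)] A self-adjoint unit vector $t\in\ell^2(I)$ is a standard semicircular operator, and $t^{\otimes n}=U_n(t)$ \cite{vdn}.
\item[(F2)] If $T$ is a contraction of $\ell^2(I)$ commuting with $*$, then $\bigoplus_nT^{\otimes n}$ preserves $1$, $\tau$, and positivity \cite{vdn}.
\item[(F3)] If $x$ is supported on words of length $m$ then $\|x\|_\cM\leq(m+1)\|x\|_2$ \cite{boz}.
\item[(F4)] If $(v_i)_{i\in I}$ lie in a unital $C^*$-algebra and $v_i^*v_k=\delta_{ik}$, then $\ell_i\mapsto v_i$ extends to a $*$-homomorphism of $C^*(\ell_i:i\in I)$ \cite{cuntz}.
\end{itemize}

\subsection{Gaussian variables as operators}
We identify $L^2$ of the entries of $G$ with a symmetric Fock space, see \cite{jan}. For $\alpha=(a,b,i)$, multiplication by $g_\alpha$ is $c_\alpha^*+\tilde c_\alpha$ and multiplication by $\bar g_\alpha$ is $\tilde c_\alpha^*+c_\alpha$. Here $c_\alpha$ and $\tilde c_\alpha$ are the annihilation operators of orthonormal modes. A Wick product ${:}\cdots{:}$ acts as the same product with all creation operators moved to the left. So a polynomial in $G$ and $\bar G$ with values in $M_N(\bC)$ is an operator on the tensor product of $\bC^N$ with this Fock space.

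Consider an operator $\sum K_{\alpha\beta}\otimes c^*_{\alpha_1}\cdots c^*_{\alpha_u}c_{\beta_1}\cdots c_{\beta_v}$ with $K_{\alpha\beta}\in M_N(\bC)$, where each $c$ may be of either kind. Its \textit{kernel} $K$ is the matrix whose outputs are the row index and the $\alpha$'s, and whose inputs are the column index and the $\beta$'s. Let $\Pi_k$ be the projection onto the vectors with at most $k$ particles. On $k$ particles the operator is $K\otimes1$ followed by symmetrization, times a factor which is at most $(k+u)^{(u+v)/2}$. Thus its norm on the range of $\Pi_k$ is at most
\begin{equation}\label{eq:kernel}
(k+u)^{(u+v)/2}\,\|K\|.
\end{equation}

\begin{notation}
Let $q=\lceil\log^2N\rceil$. For a sequence $T=T_N$ of polynomials of bounded degree in the creation and annihilation operators, with coefficients in $M_N(\bC)$, we put
\[
\tn{T}=\sup_m\ \limsup_{N\to\infty}\|T\,\Pi_{mq}\|.
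\]
Such a $T$ changes the number of particles by a bounded amount. So the sequences with $\tn T<\infty$ form a $*$-algebra on which $\tn\cdot$ is a $C^*$-seminorm. We write $T\approx T'$ if $\tn{T-T'}=0$. By (\ref{eq:kernel}), a kernel of norm at most $N^{-\epsilon/2}$ gives an operator $\approx0$.
\end{notation}

\begin{lemma}\label{lemma:moment}
Let $Y$ be a self-adjoint matrix polynomial in $G$ and $\bar G$ of degree at most $m$. Then
\[
(\EE\|Y\|^{2q})^{1/2q}\leq(1+o(1))\,\|Y\,\Pi_{mq}\|.
\]
For any matrix polynomial $Y$ of bounded degree, the random matrix $Y$ satisfies $\|Y\|\leq\tn Y+o(1)$ in probability.
\end{lemma}

\begin{proof}
With $\Omega$ the vacuum, $\EE\Tr Y^{2q}=\sum_{k=1}^N\|Y^q(e_k\otimes\Omega)\|^2\leq N\|Y\Pi_{mq}\|^{2q}$, and $N^{1/2q}\to1$. For the second claim apply this and Markov's inequality to $Y^*Y$.
\end{proof}

\section{Iterated partial transposes of a Wishart matrix}

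\subsection{Permutations}

\begin{notation}
For permutations $\sigma\in S_n$ and $\pi\in S_m$, in one-line notation, let
\begin{align*}
\sigma\oplus\pi&=(\sigma(1),\dots,\sigma(n),\,n+\pi(1),\dots,n+\pi(m)),\\
\sigma\ominus\pi&=(m+\sigma(1),\dots,m+\sigma(n),\,\pi(1),\dots,\pi(m)).
\end{align*}
We also write $\odot_0=\oplus$ and $\odot_1=\ominus$. For either product, a permutation factors uniquely into indecomposable ones. We put $|\sigma|=n$ and $\sigma^*(k)=n+1-\sigma(n+1-k)$. This involution reverses both products. We denote the empty permutation by $1$, the element of $S_1$ by $e$, and the decreasing permutation $e\ominus\dots\ominus e\in S_n$ by $\delta_n$.

Let $\cA$ and $\cB$ be the smallest sets such that $\cB$ contains every $\ominus$-product of two or more elements of $\cA\cup\{e\}$, and $\cA$ contains every $\oplus$-product of two or more elements of $\cB$. Let
\[
\cS=\{1,e\}\cup\cA\cup\cB,\qquad I_0=\cB,\qquad I_1=\cA\cup\{e\}.
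\]
\end{notation}

By comparing $\sigma(1)$ with $\sigma(n)$ we see that the elements of $I_j$ are $\odot_j$-indecomposable. Thus $\ominus$ identifies the words in $I_1$ with $\cS$, and $\oplus$ identifies the words in $I_0$ with $\cS\setminus\{e\}$. Let $\cM_j$ be the algebra of \S\ref{sec:semi} for the set $I_j$. We have obtained
\begin{equation}\label{eq:two}
\ell^2(\cS)=L^2(\cM_1)=\bC e+L^2(\cM_0),
\end{equation}
where the sum is orthogonal. The adjoint and the trace $\tau(x)=\ip x1$ are the same in both descriptions. We write $x^\circ=x-\ip xe e$ for the component of $x$ in $L^2(\cM_0)$, and call $x$ \textit{finite} if it has finite support.

\begin{definition}
For $\sigma\in S_n$, let $W_\sigma\in M_N(\bC)$ have in row $(a_0,b_0)$ and column $(a_n,b_n)$ the entry
\[
(Ns)^{-n/2}\sum\ {:}\prod_{k=1}^n g_{a_{k-1}\,b_{\sigma(k)-1}\,i_k}\ \bar g_{a_k\,b_{\sigma(k)}\,i_k}{:}
\]
where the sum is over all the other indices. For finite $x$ let $W(x)=\sum_\sigma x_\sigma W_\sigma$. We write $W^{(0)}=W$ and $W^{(1)}=W^\Gamma$.
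\end{definition}

So $W_\sigma$ is a Wick product of $n$ copies of $X$, multiplied in one order in the first tensor factor and in another order in the second. We have $W_1=1$, $W_e=X$, and $W_\sigma^*=W_{\sigma^*}$. The Wick product of $W_\sigma^{(j)}$ and $W_\pi^{(j)}$ is $W^{(j)}_{\sigma\odot_j\pi}$. Thus the $W_\sigma$ with $\sigma\in\cS$ arise from $X$ by Wick products and partial transposes.

\begin{notation}
We attach a graph to $W_\sigma^{(j)}$. It has one vertex for each of the $2n$ Gaussian factors, and two terminals called the row and the column. Each index gives an edge joining the two places where it occurs. There are $n$ edges of type $i$ and dimension $s$, $n+1$ of type $a$ and dimension $d_1$, and $n+1$ of type $b$ and dimension $d_2$. We call the two vertices joined by $i_k$ the $k^{th}$ \textit{letter}.

The edges of types $a$ and $i$ form a path from the row to the column. This \textit{first path} visits the letters in the order of $k$, going from $g$ to $\bar g$ in each. The edges of types $b$ and $i$ form a \textit{second path} from the row to the column. When $j=0$ it visits the letters in increasing order of $\sigma(k)$, going from $g$ to $\bar g$. When $j=1$ it visits them in decreasing order of $\sigma(k)$, going from $\bar g$ to $g$.

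As an operator, $W_\sigma^{(j)}$ is a sum of $4^n$ terms, one for each choice of the vertices which create. Let $L_\sigma=L_\sigma^{(j)}$ be the term in which they all create. Then $L_{\sigma\odot_j\pi}=L_\sigma L_\pi$, and the term in which all vertices annihilate is $L_{\sigma^*}^*$.
\end{notation}

\subsection{Freeness on both sides}

\begin{lemma}\label{lemma:cuts}
For $\sigma\in\cS$ and $j\in\{0,1\}$ we have
\[
W_\sigma^{(j)}\approx\sum_{\sigma=\pi\odot_j\pi'}L_\pi L_{\pi'^*}^*+R_\sigma^{(j)},
\]
where empty factors are allowed and $R_\sigma^{(1)}=0$. If $\sigma\neq e$ then $R^{(0)}_\sigma$ is a sum of at most $4^{|\sigma|}$ operators whose kernels have norm at most $\sqrt{N/s^3}$. If $\sigma=\delta_n$ these norms are at most $\sqrt{N/s^n}$.
\end{lemma}

\begin{proof}
Fix one of the $4^n$ terms. Its outputs are the row and the creating vertices, and its inputs are the column and the other vertices. Call an edge \textit{cut} if it joins an input to an output. The kernel is $(Ns)^{-n/2}$ times a tensor product over the edges. A cut edge gives an identity matrix. An uncut edge of dimension $D$ gives the vector $\sum_ke_k\otimes e_k$ or its adjoint, of norm $\sqrt D$. So if $k_i,k_a,k_b$ edges of the three types are cut, the norm of the kernel is
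\begin{equation}\label{eq:cut}
\big(N\big/s^{k_i}d_1^{k_a}d_2^{k_b}\big)^{1/2}.
\end{equation}
Each path goes from an output to an input, so $k_i+k_a$ and $k_i+k_b$ are odd. By (\ref{eq:sizes}), the number (\ref{eq:cut}) is at most $N^{-\epsilon/2}$ except in the following two cases.

\medskip\noindent
\textbf{Case 1.} $(k_i,k_a,k_b)=(0,1,1)$. The creating vertices then form a set of whole letters which is an initial segment of both paths. Such sets correspond to the factorizations $\sigma=\pi\odot_j\pi'$, and the term is $L_\pi L_{\pi'^*}^*$.

\medskip\noindent
\textbf{Case 2.} $k_a=k_b=0$ and $k_i$ is odd. Let $R_\sigma^{(j)}$ be the sum of these terms. Each path passes from outputs to inputs once more than it passes back. When $j=1$ the two paths cross the same cut edges in opposite directions, so this case does not occur.

Let $j=0$. If $k_i=1$ then the same letters precede the cut letter on both paths, and so $\sigma=\pi\oplus e\oplus\pi'$. This is impossible for $\sigma\in\cS\setminus\{e\}$, whose $\oplus$-factors lie in $\cB$. Hence $k_i\geq3$. Finally let $\sigma=\delta_n$, so that the two paths visit the letters in opposite orders. If some letter were uncut, the numbers of cut letters before it on the two paths would have the same parity. But their sum is $k_i$, which is odd. Hence $k_i=n$.
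\end{proof}

\begin{lemma}\label{lemma:cuntz}
For $\sigma,\pi\in I_j$ we have $L_\sigma^*L_\pi\approx1$ if $\sigma=\pi$, and $L_\sigma^*L_\pi\approx0$ otherwise.
\end{lemma}

\begin{proof}
By the commutation relations, $L_\sigma^*L_\pi$ is a sum of normally ordered operators. There is one for each partial matching of the vertices of $\sigma$ with vertices of $\pi$ of the same kind ($g$ or $\bar g$). Fix a matching, and identify the matched vertices and the two rows. The kernel is a tensor product of three matrices, one for each type of edge.

Fix a type, of dimension $D$, and put a copy of $\bC^D$ at each vertex and, for types $a$ and $b$, at the row. The edges of $\pi$ of this type which do not end at the column are $|\pi|$ disjoint pairs of these sites. Let $V_\pi$ be the isometry which places $D^{-1/2}\sum_ke_k\otimes e_k$ on each pair and places its input on the remaining sites. Define $V_\sigma$ in the same way. The factor of the kernel for this type is $V_\sigma^*V_\pi$; the normalizations use up exactly the powers of $Ns$.

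Suppose that a pair of $\sigma$ and a pair of $\pi$ of the same type have exactly one site in common. The product of the projections onto the two corresponding unit vectors has norm $1/D$. Hence $\|V_\sigma^*V_\pi\|\leq1/D\leq N^{-\epsilon}$, and the term is $\approx0$.

Suppose that this happens for no type, and that $|\sigma|\leq|\pi|$, the other case being symmetric. Starting from the common row, the first paths of $\sigma$ and $\pi$ must coincide up to the last vertex of $\sigma$. So must the second paths. Thus $\pi=\sigma\odot_j\pi'$ for some $\pi'$. Since $\pi$ is indecomposable, $\pi=\sigma$ and every vertex is matched with itself. This one term equals $1$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $x,y\in\ell^2(\cS)$ be finite.
\begin{itemize}
\item[$(i)$] $\tr W(x)\to\tau(x)$.
\item[$(ii)$] Suppose that $j=1$, or that $j=0$, $(\ref{eq:h2})$ holds, and $x,y\perp e$. Then, with $xy$ the product in $\cM_j$,
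\[
\|W^{(j)}(x)W^{(j)}(y)-W^{(j)}(xy)\|\to0\quad\text{and}\quad\|W^{(j)}(x)\|\to\|x\|_{\cM_j}.
\]
\item[$(iii)$] Without $(\ref{eq:h2})$ we still have $(\EE\|W(x)\|^4)^{1/4}\leq(\log N)^C(1+\lambda/s)$ for $x\perp e$, and $\|W_{\delta_n}\|\leq2+o(1)$ for $n\geq1+1/\epsilon$.
\end{itemize}
\end{theorem}

In particular $(W_\sigma^\Gamma)_{\sigma\in I_1}$ converges strongly to a free family, and under (\ref{eq:h2}) so does $(W_\sigma)_{\sigma\in I_0}$. There is one semicircular operator for each $\sigma=\sigma^*$ and one circular operator for each pair $\sigma\neq\sigma^*$.

\begin{proof}
For $n=|\sigma|\geq1$, the graph of $\Tr W_\sigma$ has $n$ edges of each type, so its coefficient tensor is a unit vector. Hence $\EE|\Tr W_\sigma|^2\leq(2n)!$, which gives $(i)$.

By Lemma \ref{lemma:cuntz}, $\tn{L_\sigma}=1$ for $\sigma\in I_j$. By (F4), $\ell_\sigma\mapsto L_\sigma$ extends to a $*$-homomorphism into the $C^*$-algebra defined by $\tn\cdot$. Under the hypotheses of $(ii)$ the remainders in Lemma \ref{lemma:cuts} are $\approx0$. Comparing that lemma with (\ref{eq:wick}), we see that the homomorphism sends $x\in\cM_j$ to the class of $W^{(j)}(x)$. Thus $W^{(j)}(x)W^{(j)}(y)\approx W^{(j)}(xy)$ and $\tn{W^{(j)}(x)}\leq\|x\|_{\cM_j}$. Lemma \ref{lemma:moment} now gives the first claim in $(ii)$ and the upper bound in the second. With $(i)$ it follows that the $*$-moments of $W^{(j)}(x)$ converge to those of $x$. As $\tau$ is faithful, this gives the lower bound.

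For $(iii)$ we may take $x$ self-adjoint. Since $\sqrt{N/s^3}=\lambda/s$, the first estimate follows from Lemmas \ref{lemma:cuts} and \ref{lemma:moment} and (\ref{eq:kernel}). If $n\geq1+1/\epsilon$ then $s^n\geq N^{1+\epsilon}$, and so $W_{\delta_n}\approx L_{\delta_n}+L_{\delta_n}^*$.
\end{proof}

\subsection{The support projection}
From now on $P$ is the support projection of our random state $\rho$, and $P^\perp=1-P$. Parts $(i)$ and $(iv)$ of Lemma \ref{lemma:bounds} need matrices which are exactly scalar on the range of $P$. We shall show that this can be arranged with a small change of the partial transpose.

\begin{lemma}\label{lemma:equivariant}
Let $\Delta(G)$ be a self-adjoint matrix polynomial in $G$ and $\bar G$ of bounded degree, whose coefficients may depend on $N$. Suppose that
\[
\Delta((U\otimes V)GV')=(U\otimes V)\Delta(G)(U\otimes V)^*
\]
for all $(U,V,V')\in U(d_1)\times U(d_2)\times U(s)$. Then, with probability tending to $1$,
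\[
\|\Delta^\Gamma\|\leq(\log N)^C\,(\EE\tr\Delta^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Expand $\Delta^\Gamma$ in Wick products with $u$ factors $g$ and $v$ factors $\bar g$. Take the coefficient tensors $K_{u,v}$ symmetric in each of the two groups of slots. Then
\[
\sum_{u,v}u!\,v!\,\|K_{u,v}\|_2^2=N\,\EE\tr\Delta^2.
\]
The expansion is unique, so each $K_{u,v}$ is invariant under the group; here the row index of $\Delta^\Gamma$ transforms by $U\otimes\bar V$. Each kernel of the operator $\Delta^\Gamma$ is a rearrangement of the entries of some $K_{u,v}$, and is an intertwiner. On its space of outputs a central element $(z_1,z_2,z_3)$ acts by $z_1^{k+1}z_2^{k-1}z_3^k$, for some integer $k$.

Consider an irreducible representation of $U(D)$ in a mixed tensor power of bounded order, with central character $z^l$ and $D$ large. Its highest weight has a bounded number of non-zero entries, whose sum is $l$. If there are two or more, the orbit of this weight under $S_D$ has at least $\binom D2$ elements. If there is one, we have a symmetric power or its dual. So the dimension is at least $D$ when $l\neq0$, and at least $\binom D2$ when $|l|\geq2$.

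It follows that every irreducible component of the space of outputs has dimension at least $d_1d_2$ if $k\neq\pm1$, and at least $s\binom{d_1}2$ or $s\binom{d_2}2$ if $k=\pm1$. By (\ref{eq:sizes}) this is at least $N$. So each non-zero singular value of the kernel has multiplicity at least $N$, and the norm of the kernel is at most $(\EE\tr\Delta^2)^{1/2}$. Now apply (\ref{eq:kernel}) and Lemma \ref{lemma:moment}.
\end{proof}

\begin{lemma}\label{lemma:flat}
For finite self-adjoint $x$ let
\[
\widetilde W(x)=\ip xe\lambda P+P^\perp W(x^\circ)P^\perp .
\]
Then $\|(\widetilde W(x)-W(x))^\Gamma\|\to0$.
\end{lemma}

\begin{proof}
Let $Z=1-G^*G/N$. By the standard bounds on the extreme singular values of a Gaussian matrix \cite{ds}, each moment of $\lambda\|Z\|$ is bounded. Put $B=W(x^\circ)$ and
\[
\Delta=\widetilde W(x)-W(x)=\ip xe(\lambda P-X)+(P^\perp BP^\perp-B).
\]
On the range of $P$ the eigenvalues of $\lambda P-X$ are $\lambda z+1/\lambda$, with $z$ an eigenvalue of $Z$. The other eigenvalues are $1/\lambda$. The matrix $P^\perp BP^\perp-B$ has rank at most $2s$ and norm at most $2\|B\|$. Since $s/N=\lambda^{-2}$, Theorem \ref{thm:free} $(iii)$ gives
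\[
\EE\tr\Delta^2\leq(\log N)^C(\lambda^{-2}+s^{-2})\leq N^{-\epsilon/2}
\]
for large $N$.

The polynomial $P_m=N^{-1}G(1+Z+\dots+Z^{m-1})G^*$ satisfies $\|P-P_m\|=\|Z\|^m$. Let $\Delta_m$ be $\Delta$ with $P$ replaced by $P_m$. For a large fixed $m$ we have $\EE\|\Delta-\Delta_m\|^2\leq N^{-2}$. Since $\Gamma$ preserves the Hilbert--Schmidt norm, $\|(\Delta-\Delta_m)^\Gamma\|\leq\sqrt N\|\Delta-\Delta_m\|\to0$. Lemma \ref{lemma:equivariant} applies to $\Delta_m$ and gives $\|\Delta_m^\Gamma\|\to0$.
\end{proof}

We have $\sqrt{Ns}\,\rho=\theta(X+1/\lambda)$ with $\theta=Ns/\Tr GG^*\to1$. Also $\|X^\Gamma\|\to2$ and $\|Z\|\to0$. Taking $x=1$ and $x=e$ in the lemma we obtain
\begin{equation}\label{eq:rho}
\|P^\Gamma\|\to0,\qquad\|(\sqrt{Ns}\,\rho-\lambda P)^\Gamma\|\to0,\qquad\rho\leq(1+o(1))P/s.
\end{equation}

\section{The two constants}

\subsection{Two orders on one Hilbert space}

\begin{notation}
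Let $\cV$ be the real Hilbert space of self-adjoint vectors in $\ell^2(\cS)$. Using (\ref{eq:two}), we write $x\geq_10$ if $x$ is positive in $L^2(\cM_1)$. We write $x\geq_00$ if $\ip xe\geq0$ and $x^\circ$ is positive in $L^2(\cM_0)$. Both cones are self-dual and contain $1$. We let $|x|_1$ be the absolute value in $L^2(\cM_1)$, and $|x|_0=|\ip xe|e+|x^\circ|$ with $|x^\circ|$ taken in $L^2(\cM_0)$. Then $\pm x\leq_j|x|_j$ and $\||x|_j\|_2=\|x\|_2$.

For $0<r<1$ let $T_r\sigma=r^{|\sigma|}\sigma$. Let $Q_n$ be the projection onto the permutations with $|\sigma|\leq n$. Note that $Q_n$ has finite rank.
\end{notation}

\begin{lemma}\label{lemma:smooth}
$T_r$ preserves $1$, $\tau$, and both orders. For $x\in\cV$ and $j\in\{0,1\}$ we have $\|(1-Q_n)T_rx\|_{\cM_j}\to0$ as $n\to\infty$. Moreover $\|T_rx\|_{\cM_1}\leq C_r\,\tau(|x|_1)$, where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
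The size $|\sigma|$ is additive for both products, so $T_r$ has the form (F2) in both Fock spaces. A permutation of size $n$ is a word of length at most $n$. So by (F3) a vector $y$ supported on permutations of size $n$ has $\|y\|_{\cM_j}\leq(n+1)^2\|y\|_2$, where $n\neq1$ if $j=0$. Summing over $n$ gives the second claim, and shows that $T_r$ is bounded from $L^2(\cM_1)$ to $\cM_1$. As $T_r$ is symmetric, it is also bounded from $L^1(\cM_1)$ to $L^2(\cM_1)$. Now use $T_r=T_{\sqrt r}T_{\sqrt r}$.
\end{proof}

\begin{definition}
A \textit{chain} of length $p$ is a sequence $y_0=e,y_1,\dots,y_p$ in $\cV$ with $\pm y_{j-1}\leq_jy_j$ for $1\leq j\leq p$. Let $\chi_p$ be the infimum of $\tau(y_p)$ over these chains. We put
\[
\gamma_C=\sup_p\chi_p,\qquad\gamma_D=\sup\{\ip xe: x\in\cV,\ x\geq_00,\ \pm x\leq_11\}.
\]
\end{definition}

The trace is non-decreasing along a chain, so $\chi_p\leq\chi_{p+1}$. The chain $y_j=|y_{j-1}|_j$ shows that $\chi_p\leq1$. Since $e$ is a standard semicircular in $\cM_1$, we have $\chi_1=\tau(|e|_1)=\frac8{3\pi}$. The supremum defining $\gamma_D$ is attained, by weak compactness, and $x=e/2$ shows that $\gamma_D\geq1/2$.

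\begin{lemma}\label{lemma:dual}
\leavevmode
\begin{itemize}
\item[$(i)$] $\gamma_D=\inf\{\tau(|y|_1):y\in\cV,\ y\geq_0e\}$.
\item[$(ii)$] For each $p$ there are $x_1,\dots,x_{p+1}\in\cV$ with $\ip{x_1}e=\chi_p$, $x_{p+1}=1$, and $\pm x_j\leq_jx_{j+1}$ for $1\leq j\leq p$.
\item[$(iii)$] For each $\gamma>\gamma_C$ there is a chain whose last term is positive in both orders and has trace less than $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The set $K=\{x:\pm x\leq_11\}$ is convex and weakly compact. By self-duality and the minimax theorem,
\[
\gamma_D=\max_{x\in K}\ \inf_{z\geq_00}\ip x{e+z}=\inf_{z\geq_00}\ \max_{x\in K}\ip x{e+z}=\inf_{z\geq_00}\tau(|e+z|_1).
\]

$(ii)$ Let $\nu_{p+1}=\tau$ and $\nu_j(y)=\inf\{\nu_{j+1}(y'):\pm y\leq_jy'\}$. Each $\nu_j$ is sublinear, $\tau(y)\leq\nu_j(y)\leq\|y\|_2$, and $\nu_1(e)=\chi_p$. By the Hahn--Banach theorem $\nu_j$ is the support function of the weakly compact convex set $K_j=\{x:\ip x\cdot\leq\nu_j\}$, and $K_{p+1}=\{1\}$. Choose $x_1\in K_1$ with $\ip{x_1}e=\chi_p$. Given $x_j\in K_j$, we have for all $u,v\geq_j0$
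\[
\ip{x_j}{u-v}\leq\nu_{j+1}(u+v)=\max_{x\in K_{j+1}}\ip x{u+v}.
\]
By the minimax theorem a single $x_{j+1}\in K_{j+1}$ serves for all $u$ and $v$. By self-duality $\pm x_j\leq_jx_{j+1}$.

$(iii)$ Take a chain of length $2k+1$ whose last trace is at most $\gamma_C+1/k\leq2$. For some $j\in\{2,4,\dots,2k\}$ the vector $v=(y_{j+1}-y_j)/2$ has $\tau(v)\leq1/k$. We have $y_j\geq_00$, $v\geq_10$, and $y_j+v\geq_10$. By Lemma \ref{lemma:smooth}, $T_ry_j+C_r/k$ is positive in both orders. So
\[
r^{-1}T_ry_0,\ \dots,\ r^{-1}T_ry_{j-1},\ r^{-1}(T_ry_j+C_r/k)
\]
is a chain of the required kind, once we choose $r$ close to $1$ and then $k$ large.
\end{proof}

\subsection{The gap}

\begin{proposition}\label{prop:gap}
$\gamma_D<\frac8{3\pi}<\gamma_C$.
\end{proposition}

\begin{proof}
Put $\mu=\frac8{3\pi}$. Let $f\in\cM_1$ be the spectral projection of $e$ for $(0,\infty)$, so that $|e|_1=(2f-1)e$. Let $x$ attain $\gamma_D$. Since $\|x\|_{\cM_1}\leq1$ and $e$ has no kernel, $\ip xe\leq\mu$ with equality only if $x=2f-1$. In that case $x^\circ$ is positive in $L^2(\cM_0)$ and has trace $0$, so $x^\circ=0$. But $2f-1$ is not a multiple of $e$. Hence $\gamma_D<\mu$.

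By (F1), $|e|_1=\mu+w$ where $w$ is in the closed span of $\delta_2,\delta_4,\dots$ and $\|w\|_2^2=1-\mu^2$. These permutations lie in $I_0$. So in $\cM_0$ the vector $|e|_1$ is a shifted semicircular with left edge $\mu-2\sqrt{1-\mu^2}$. This is the edge found in \cite{ok}, and it is negative because $\mu^2<4/5$. Apply $Q_nT_r$ to the negative part of this operator and add a small constant. By Lemma \ref{lemma:smooth} we obtain a finite $z\perp e$ with $z\geq_00$ and $\ip z{|e|_1}<0$.

Suppose that $\chi_2=\mu$, and take a sequence of chains $e,y_1,y_2$ with $\tau(y_2)\to\mu$. Then $\tau(y_1)\to\mu$ as well. The vectors $u=(y_1+e)/2$ and $v=(y_1-e)/2$ are positive in $L^2(\cM_1)$, and
\[
y_1-|e|_1=2(1-f)u+2fv.
\]
Taking traces shows that $\tau((1-f)u)$ and $\tau(fv)$ tend to $0$. By the Cauchy--Schwarz inequality, $y_1\to|e|_1$ in $L^1(\cM_1)$. As $z$ is finite it belongs to $\cM_1$, so $\ip z{y_1}\to\ip z{|e|_1}<0$. On the other hand $y_2\pm y_1\geq_00$, and so
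\[
2\ip z{y_1}\geq-\ip z{y_2-y_1}\geq-\|z\|_{\cM_0}\,\tau(y_2-y_1)\to0 .
\]
This contradiction shows that $\gamma_C\geq\chi_2>\mu$.
\end{proof}

The constant $\gamma_D$ can be described without operators. For a real function $f=\sum f_nU_n$ in $L^2$ of the semicircle law, let $f_{\geq2}=(\sum_{n\geq2}f_n^2)^{1/2}$.

\begin{proposition}\label{prop:scalar}
\[
\gamma_D^2=\max\{f_1^2-h_{\geq2}^2\ :\ |f|\leq1,\ h\geq0,\ h_0=f_0,\ h_1\geq f_{\geq2}\}.
\]
\end{proposition}

\begin{proof}
Let $x$ attain $\gamma_D$. Write $x=\tau(x)+\gamma_De+u+w$ with $u\in\ell^2(\cA)$ and $w\in\ell^2(\cB)$. Let $t\in\ell^2(I_1)$ and $t'\in\ell^2(I_0)$ be self-adjoint unit vectors of which $\gamma_De+u$ and $w$ are non-negative multiples. Let $f(t)$ be the conditional expectation of $x$ onto the subalgebra of $\cM_1$ generated by $t$. Let $h(t')$ be that of $x^\circ$ onto the subalgebra of $\cM_0$ generated by $t'$. Then $|f|\leq1$ and $h\geq0$. By (F1),
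\[
f_0=h_0,\quad f_1^2=\gamma_D^2+\|u\|_2^2,\quad f_{\geq2}\leq\|w\|_2=h_1,\quad h_{\geq2}\leq\|u\|_2 .
\]
So $f$ and $h$ are admissible and $f_1^2-h_{\geq2}^2\geq\gamma_D^2$.

Conversely let $f$ and $h$ be admissible, with $f_1^2-h_{\geq2}^2=\beta^2$ and $\beta>0$. Consider the equations
\[
f_1t=\beta e+\sum_{n\geq2}h_n\,t'^{\,\oplus n},\qquad h_1t'=\sum_{n\geq2}f_n\,t^{\ominus n}
\]
for self-adjoint $t\in\ell^2(I_1)$ and $t'\in\ell^2(I_0)$, where we take $t'=0$ if $h_1=0$. Iterate them starting from $t=t'=0$. The bounds $\|t\|_2\leq1$ and $\|t'\|_2\leq1$ are preserved. Each coefficient is eventually constant, because it depends only on coefficients of smaller permutations. So there is a solution which satisfies these bounds. Put
\[
x=f_0+f_1t+h_1t'=\sum_{n\geq0}f_n\,t^{\ominus n}=\beta e+\sum_{n\geq0}h_n\,t'^{\,\oplus n}.
\]
By (F1), and (F2) for scalar contractions, $\pm x\leq_11$ and $x\geq_00$. Hence $\beta\leq\gamma_D$.
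\end{proof}

\begin{remark}
A numerical optimization over truncated affine functions $f$ and $h$ suggests that $\gamma_D\approx0.734$, whereas $\frac8{3\pi}\approx0.849$. This would make $\log(\gamma_C/\gamma_D)$ larger than $0.2$. No proof here uses these values. We have no closed form for $\gamma_C$.
\end{remark}

\section{Return to the random state}\label{sec:return}

It remains to carry inequalities in $\cV$ over to matrices.

\begin{lemma}\label{lemma:transfer}
Let $F\subset\cV$ be a finite set, $0<r<1$, and $\eta>0$. There are random linear maps $J$ from $\cV$ to the self-adjoint $N\times N$ matrices, of the form
\[
J(x)=r\ip xe\lambda P+J_0(x),\qquad J_0(x)=P^\perp J_0(x)P^\perp,
\]
with $J(1)=P^\perp$ and $J(e)=r\lambda P$, which have the following properties.
\begin{itemize}
\item[$(i)$] For every $x\in\cV$, $\tr J(x)\to\tau(x)$ and $\|J_0(x)\|/\lambda\to0$.
\item[$(ii)$] If $x\in F$ and $x\geq_10$ then, with probability tending to $1$, $J(x+t)\geq_10$ for all $t\geq\eta$.
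\item[$(iii)$] The same holds for the order $\geq_0$, provided that $(\ref{eq:h2})$ holds or that $x$ is in the span of $1$ and $\delta_n$ for some $n\geq1+1/\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:smooth} choose $m\geq1$ such that $\|(1-Q_m)T_rx\|_{\cM_j}\leq\eta/2$ for $x\in F$ and $j=0,1$. Let $J(x)=\widetilde W(y)$ where $y=Q_mT_rx$. Since $\Gamma$ preserves the trace, $(i)$ follows from Lemma \ref{lemma:flat} and Theorem \ref{thm:free} $(i)$ and $(iii)$.

If $x\geq_10$ then $y\geq_1-\eta/2$. Apply Theorem \ref{thm:free} $(ii)$ to $c-y$, with $c$ a large constant. We get $W(y)^\Gamma\geq-\eta/2-o(1)$. So $J(x+\eta)\geq_10$ by Lemma \ref{lemma:flat}, and $J(1)\geq_10$ by (\ref{eq:rho}). This proves $(ii)$.

If $x\geq_00$ and (\ref{eq:h2}) holds, the same argument gives $W(y^\circ)+\eta\geq0$. If $x=\alpha+\beta\delta_n\geq_00$ then $\alpha\geq2|\beta|$ by (F1), and Theorem \ref{thm:free} $(iii)$ gives the same inequality. Compressing by $P^\perp$ and using $\ip xe\geq0$ proves $(iii)$.
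\end{proof}

\begin{theorem}\label{thm:rates}
Let $\rho$ be the random state of Remark \ref{rem:setting} and suppose that $(\ref{eq:h1})$ and $(\ref{eq:h2})$ hold. Then, in probability,
\begin{align*}
E_D^0(\rho),\ E_D(\rho)&=\tfrac12\log\frac{d_1d_2}{s}+\log\gamma_D+o(1),\\
E_C^0(\rho),\ E_C(\rho)&=\tfrac12\log\frac{d_1d_2}{s}+\log\gamma_C+o(1),
\end{align*}
where $\frac12\leq\gamma_D<\frac8{3\pi}<\gamma_C\leq1$.
\end{theorem}

\begin{proof}
Since $E_D^0\leq E_D$ and $E_C\leq E_C^0$, four estimates suffice. In each we first fix vectors in $\cV$, and then apply Lemma \ref{lemma:transfer} with arbitrary $r$ and $\eta$. The matrix inequalities hold with probability tending to $1$. After $N\to\infty$ we let $\eta\to0$ and $r\to1$.

\medskip\noindent
\textbf{Step 1.} \textit{The lower bound for $E_D^0$.} Let $x$ attain $\gamma_D$, let $F=\{x,1\pm x\}$, and put $R=J(x+\eta)/(r\gamma_D\lambda)$. Then $R\geq0$, $R$ is the identity on the range of $P$, and $\|RP^\perp\|\to0$. So $P\leq R\leq1$. Also $\pm J(x+\eta)\leq_1(1+2\eta)P^\perp$. By (\ref{eq:rho}) and Lemma \ref{lemma:bounds} $(i)$,
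\[
E_D^0(\rho)\geq\log\frac{r\gamma_D\lambda}{1+3\eta}.
\]

\medskip\noindent
\textbf{Step 2.} \textit{The upper bound for $E_D$.} Let $y\geq_0e$ and $F=\{y-e,\ |y|_1\pm y\}$. Put
\[
Y=\frac{J(y+\eta)}{r^2\lambda s},\qquad V=\frac{J(|y|_1+2\eta)}{r^2\lambda s}.
\]
Then $\pm Y\leq_1V$, and $Y\geq P/(rs)\geq\rho$ by (\ref{eq:rho}). Since $N/(\lambda s)=\lambda$, Lemma \ref{lemma:bounds} $(ii)$ gives
\[
E_D(\rho)\leq\log\big(r^{-2}\lambda\,(\tau(|y|_1)+3\eta)\big).
\]
By Lemma \ref{lemma:dual} $(i)$ we can take $\tau(|y|_1)$ as close to $\gamma_D$ as we wish.

\medskip\noindent
\textbf{Step 3.} \textit{The upper bound for $E_C^0$.} Let $\gamma>\gamma_C$ and let $y_0,\dots,y_p$ be a chain as in Lemma \ref{lemma:dual} $(iii)$. Let $F$ consist of $y_p$ and the $y_j\pm y_{j-1}$. Put $Y_0=\rho$ and
\[
Y_j=\frac{J(y_j+2j\eta)}{r\sqrt{Ns}},\qquad1\leq j\leq p.
\]
Then $Y_p$ is positive in both orders and $\pm Y_{j-1}\leq_jY_j$ for $j\geq2$. We also have $\pm r\lambda P\leq_1J(y_1+\eta)$, and by (\ref{eq:rho}) this implies $\pm Y_0\leq_1Y_1$. Lemma \ref{lemma:bounds} $(iii)$ gives
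\[
E_C^0(\rho)\leq\log\big(r^{-1}\lambda\,(\gamma+2p\eta)\big).
\]

\medskip\noindent
\textbf{Step 4.} \textit{The lower bound for $E_C$.} Fix $p$, take $x_1,\dots,x_{p+1}$ from Lemma \ref{lemma:dual} $(ii)$, and let $F$ consist of the $x_{j+1}\pm x_j$. Put
\[
X_j=\frac{J(x_j+j\eta)}{1+(p+1)\eta}.
\]
Then $\pm X_j\leq_jX_{j+1}$ and $X_{p+1}=P^\perp$. On the range of $P$ the matrix $X_1$ is a positive scalar of order $\lambda$, and $\|X_1P^\perp\|=o(\lambda)$. So $X_1P=\|X_1\|P$, and Lemma \ref{lemma:bounds} $(iv)$ gives
\[
E_C(\rho)\geq\log\frac{r\chi_p\lambda}{1+(p+1)\eta}.
\]
Since $\chi_p\to\gamma_C$, the asymptotics follow. The strict inequalities between the constants are Proposition \ref{prop:gap}.
\end{proof}

Condition (\ref{eq:h2}) entered only through Lemma \ref{lemma:transfer} $(iii)$. To separate the two rates we can do without it.

\begin{theorem}\label{thm:irreversible}
For every $\epsilon>0$ there is $\kappa>0$ such that, under $(\ref{eq:h1})$ alone,
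\[
E_C(\rho)-E_D(\rho)\geq\kappa
\]
with probability tending to $1$. The same inequality holds for the two rates under LOCC.
\end{theorem}

\begin{proof}
Step 4 with $p=1$ uses only the order $\leq_1$. It gives $E_C(\rho)\geq\log(\frac8{3\pi}\lambda)-o(1)$.

Fix an odd $n\geq\max(3,1+1/\epsilon)$. With $\varsigma$ the semicircle law, the substitution $t=2\cos\phi$ gives
\[
\int\operatorname{sign}(t)\,U_n(t)\,d\varsigma(t)=(-1)^{(n-1)/2}\,\frac2\pi\Big(\frac1n+\frac1{n+2}\Big)\neq0 .
\]
For $\alpha>0$ let $y=e+\alpha(2\pm\delta_n)$. By (F1) we have $y\geq_0e$ and
\[
\tau(|y|_1)=\int|t+\alpha(2\pm U_n(t))|\,d\varsigma(t).
\]
For one choice of the sign, the derivative of this integral at $\alpha=0$ is negative. So we can fix $y$, depending only on $\epsilon$, with $\tau(|y|_1)<\frac8{3\pi}$. Lemma \ref{lemma:transfer} $(iii)$ applies to $y-e$, and Step 2 gives $E_D(\rho)\leq\log(\tau(|y|_1)\lambda)+o(1)$. This proves the first claim. The second follows because passing to LOCC can only lower the distillable entanglement and raise the cost.
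\end{proof}

\end{document}
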